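\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\al}{\alpha}\newcommand{\om}{\omega}\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}\newcommand{\La}{\Lambda}\newcommand{\iy}{\infty}
\newcommand{\inv}{^{-1}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}\newcommand{\wt}{\widetilde}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sect}[1]{\par\bigskip\noindent{\bf #1}\par\medskip}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}\ }
\begin{document}

\begin{center}{\large\bf An Exact Formula for a Class of Fredholm Determinants}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Quotients of certain Fredholm determinants, depending on a measure $\rho$ and a variable $t$, solve the cylindrical Toda equations. Their behavior as $t\to0$ has been known under restrictions on the zeros of an entire function attached to $\rho$. We prove an exact formula, free of these restrictions, which writes each determinant as an explicit factor times a convergent series of contour integrals. It gives the asymptotics, with the constants, for every $\rho$, including all logarithmic and oscillatory cases, and a necessary and sufficient condition for a pure power law. For solutions of any period $n$ it also proves the expansion in Nekrasov functions conjectured by Bonelli, Grassi and Tanzini.
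\end{abstract}

\sect{1. Introduction}

At the hard edge of the Laguerre unitary ensemble with parameter zero, the probability that $(0,4t^2)$ is free of eigenvalues is the Fredholm determinant of the square of the operator on $L^2(0,t)$ with kernel $J_0(2\sqrt{xy})$. This determinant is exactly $e^{-t^2}$; see P.~J.~Forrester \cite{F}. We shall see that a family of solutions of the cylindrical Toda equations
\[q_k''(t)+t\inv q_k'(t)=4\,(e^{q_k-q_{k-1}}-e^{q_{k+1}-q_k}),\qquad k\in{\bf Z},\]
is obtained by deforming this kernel, and that this solves their connection problem completely.

Let $\rho$ be a finite complex measure with compact support in $\Omega=\{\om:\Re\,\om<1,\ \Re\,\om\inv<1\}$, and let $K_k$ be the operator on $L^2(0,\iy)$ with kernel
\[K_k(x,y)=\int\om^k\,\frac{e^{-t[(1-\om)x+(1-\om\inv)x\inv]}}{-\om x+y}\,d\rho(\om).\]
H.~Widom \cite{W1} showed that $K_k$ is trace class and that
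\[q_k=\log\det(I-K_k)-\log\det(I-K_{k-1})\]
solves the equations. If $\rho$ is carried by the $n$th roots of unity the solution has period $n$, and we call this the periodic case. The behavior as $t\to\iy$ can be read off from the kernel. The behavior as $t\to0$ is governed by the zeros $\al_i$ $(i\in{\bf Z})$ of
\[h(s)=\sin\pi s-\pi\int(-\om)^{s-1}\,d\rho(\om),\qquad|\arg(-\om)|<\pi.\]

The case $n=2$ goes back to B.~M.~McCoy, C.~A.~Tracy and T.~T.~Wu \cite{MTW}. Tracy and Widom \cite{TW1,TW2} proved that
\begin{equation}\det(I-K_k)\sim b\,t^a\qquad(t\to0)\label{power}\end{equation}
for all $k$, and evaluated $a$ and $b$. They assumed that there is a path from $\lambda=0$ to $\lambda=1$ along which the zeros belonging to $\lambda\rho$ satisfy
\begin{equation}\Re\,\al_i<\Re\,\al_{i+1},\qquad|\Re\,\al_i-i|<1,\label{TW}\end{equation}
and they conjectured that the first condition is enough. Widom \cite{W2} later dispensed with the path, still requiring that the interval $(\Re\,\al_k,\Re\,\al_{k+1})$ meet $(k,k+1)$. He also treated one degenerate case, a double zero at $s=\frac12$, where a factor $\log t$ appears.

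More is known in the periodic case. M.~A.~Guest, A.~R.~Its and C.-S.~Lin studied the global solutions of the tt*-Toda equations, which correspond to real zeros with a reflection symmetry. For simple zeros they found the asymptotics of $q_k$ for every period \cite{GIL2}. For multiple zeros they found them for period four \cite{GIL1}, and for general period obtained the coefficient of $\log t$. In another direction, G.~Bonelli, A.~Grassi and A.~Tanzini \cite{BGT2} conjectured that a certain spectral determinant is a sum of $SU(n)$ Nekrasov functions, having established this for $n=2$ \cite{BGT1}. P.~Gavrylenko, Grassi and Q.~Hao \cite{GGH} identified that determinant with the periodic one above. They deduced the conjecture assuming the ``Kyiv formula'' for the general solution of the periodic equations.

Here we prove an identity for $\det(I-K_k)$ which holds for every $\rho$, periodic or not, and every $t>0$. From it we obtain the asymptotics for any arrangement and any multiplicities of the zeros. In particular (\ref{power}) holds if and only if $\Re\,\al_k<\Re\,\al_{k+1}$. The Nekrasov expansion follows by taking residues, without the Kyiv formula or any use of the differential equations.

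The identity is an analogue of the Geronimo--Case--Borodin--Okounkov formula for Toeplitz determinants \cite{GC,BO}, and the passage to a complementary minor in Section 4 is a device familiar from proofs of that formula (see \cite{Bo}). The subspace we use was studied by de~Branges and V.~Rovnyak, and its relation to $\Ga(1-s)/\Ga(s)$ and to determinants of $J_0(2\sqrt{xy})$ by J.-F.~Burnol \cite{Bu}. The method of evaluating the periodic constants comes from \cite{TW1,W2}. The regrouping of residues in Section 7 follows ideas of Nekrasov and Okounkov \cite{NO} and of Gavrylenko and Lisovyy \cite{GL}, who gave a related determinant for $n=2$.

\sect{2. Statement of the results}

Put $H(s)=h(s)/\sin\pi s$. Since $\Omega$ does not meet $[0,\iy)$, there are $M,\varepsilon>0$ such that
\begin{equation}H(s)=1+O(e^{M|\Re\,s|-\varepsilon|\Im\,s|})\qquad(|\Im\,s|\ge1).\label{est}\end{equation}
So $h$ has finitely many zeros in each vertical strip. Call a real number $\si$ {\it admissible} if it is not an integer and $h\ne0$ on the line $\Re\,s=\si$. Fix any such $\si$ and write
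\[\av{f}=\frac1{2\pi i}\int_{\si-i\iy}^{\si+i\iy}\frac{H'(s)}{H(s)}\,f(s)\,ds,\qquad\nu=\lfloor\si\rfloor,\quad w=\av1,\quad N=\nu+w.\]
The integer $w$ is the winding number of $H$, and need not vanish. We number the zeros of $h$, with multiplicity and in order of nondecreasing real part, so that $\al_i$ is to the left of the line exactly when $i\le N$. This numbering does not depend on $\si$. By continuity it is the numbering of \cite{TW1,TW2} whenever the first condition of (\ref{TW}) holds along a path.

Using principal logarithms, define
\begin{equation}A(z)=\frac{e^{\av{\log(z-s)}}}{\Ga(z-\nu)}\quad(\Re\,z>\si),\qquad B(z)=\frac{e^{-\av{\log(s-z)}}}{\Ga(\nu+1-z)}\quad(\Re\,z<\si).\label{AB}\end{equation}
These extend to entire functions with $\pi AB=(-1)^Nh$. The zeros of $A$ are the $\al_i$ with $i\le N$, and those of $B$ are the others. (These preliminary statements are proved in Section 3.) Set
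\[\Phi(s)=t^{2s}\,\frac{A(s)}{B(s)},\qquad\gamma=2\av s+\nu(\nu+1),\qquad\beta=\exp\big\langle\log\big(A(s)\,\Ga(\nu+1-s)\big)\big\rangle.\]
Any continuous branch of the last logarithm gives the same $\beta$, because $w$ is an integer.

Choose $\si_\pm$ with $\Re\,\al_N<\si_-<\si_+<\Re\,\al_{N+1}$, and let $C_\pm$ be the curves
\[\Re\,s=\si_\pm\pm\eta\,\max(|\Im\,s|-y_0,\,0),\]
both directed upward. Here $0<\eta<\varepsilon/M$, and $y_0$ is so large that $h\ne0$ on and between the curves. For $u=(u_1,\dots,u_r)$ and $v=(v_1,\dots,v_{r'})$ put
\[D(u;v)=\frac{\prod_{i\ne j}(u_i-u_j)\,\prod_{i\ne j}(v_i-v_j)}{\prod_{i,j}(u_i-v_j)(v_j-u_i)},\]
and for $\ell\in{\bf Z}$ define
\begin{equation}Z_\ell=\sum_{\substack{r,r'\ge0\\ r-r'=\ell}}\frac1{r!\,r'!}\int_{C_+^r}\int_{C_-^{r'}}D(u;v)\prod_{i=1}^r\frac{\Phi(u_i)\,du_i}{2\pi i}\prod_{j=1}^{r'}\frac{dv_j}{2\pi i\,\Phi(v_j)}.\label{Z}\end{equation}
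The term with $r=r'=0$ is 1.

\hd{Theorem 1.}{\it For every $\rho$, every admissible $\si$, every $k\in{\bf Z}$ and every $t>0$, the series {\rm(\ref{Z})} converge absolutely and}
\begin{equation}\det(I-K_k)=\beta\,t^{\gamma-k(k+1)}\,e^{t^2}\,Z_{k-N}.\label{main}\end{equation}

For the asymptotics, let $\xi=\Re\,\al_{N+1}$. Let $s_1,\dots,s_d$ be the distinct zeros of $h$ with real part $\xi$, let $m_1,\dots,m_d$ be their multiplicities, and put
\[m=\sum m_i,\qquad\kappa_i=\lim_{s\to s_i}(s_i-s)^{m_i}\frac{A(s)}{B(s)}\ne0,\qquad\La=2\log\frac1t.\]
We denote by $G$ the Barnes function, for which $G(1)=1$ and $G(z+1)=\Ga(z)G(z)$.

\hd{Theorem 2.}{\it Let $k=N+\ell$ with $0\le\ell\le m$. For some $\delta>0$ we have, as $t\to0$,
\begin{equation}\det(I-K_k)=\beta\,t^{\gamma-k(k+1)}\Big[\sum_{\substack{\ell_1+\dots+\ell_d=\ell\\ 0\le\ell_i\le m_i}}t^{2\sum\ell_is_i}\,Q_{\ell_1,\dots,\ell_d}(\La)+O(t^{2\ell\xi+\delta})\Big].\label{asy}\end{equation}
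Here $Q_{\ell_1,\dots,\ell_d}$ is the polynomial given by {\rm(\ref{Q})} below. Its degree is exactly $\sum\ell_i(m_i-\ell_i)$ and its leading coefficient is}
\begin{equation}\prod_{i\ne j}(s_i-s_j)^{\ell_i\ell_j}\ \prod_i\kappa_i^{\ell_i}\,\frac{G(\ell_i+1)\,G(m_i-\ell_i+1)}{G(m_i+1)}.\label{lead}\end{equation}

This covers every $\rho$ and $k$, since we may take $\si$ just below $\Re\,\al_{k+1}$. With that choice $0\le\ell<m$, and $\ell=0$ exactly when $\Re\,\al_k<\Re\,\al_{k+1}$.

\hd{Corollary.}{\it Relation {\rm(\ref{power})} holds for some complex $a$ and $b\ne0$ if and only if $\Re\,\al_k<\Re\,\al_{k+1}$. In that case $b=\beta$ and $a=\gamma-k(k+1)$, computed with any admissible $\si$ between these two numbers.}\medskip

Thus the first condition of (\ref{TW}) is enough, as conjectured. We do not decide whether the second follows from it along a path, since neither the second condition nor the path is needed.

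In the periodic case we may take $\al_{i+n}=\al_i+n$. For $x=(x_1,\dots,x_n)$ let
\[a(x)=\frac1n\sum x_i^2-\frac{(n+1)(2n+1)}6,\qquad b(x)=\prod_{i,j=1}^n\frac{G(\frac{i-j}n+1)}{G(\frac{x_i-x_j}n+1)}.\]
These are the expressions found in \cite{TW1,TW2}. With $x=(\al_{N+1},\dots,\al_{N+n})$ we shall show that
\begin{equation}\sum x_i=\frac{n(n+1)}2+nN,\label{sum}\end{equation}
\begin{equation}\beta\,t^\gamma=n^{N(N+1)}\,b(x)\Big(\frac tn\Big)^{a(x)-nN},\qquad\Phi(s)=n^{2N+1}\Big(\frac tn\Big)^{2s}\prod_{i=1}^n\frac{\Ga(\frac{x_i-s}n)}{\Ga(\frac{s-x_i}n+1)}.\label{per}\end{equation}
This makes Theorem 2 fully explicit. For example, suppose $d=1$, as it is when all zeros are real. Then for $k=N+\ell$ and $1\le\ell\le m$,
\[e^{q_k}\sim\frac{(\ell-1)!}{(m-\ell)!}\,\Big(\frac tn\Big)^{2(\al_k-k)}\Big(2n\log\frac1t\Big)^{m+1-2\ell}\prod_{i=N+m+1}^{N+n}\frac{\Ga(\frac{\al_i-\al_k}n)}{\Ga(\frac{\al_k-\al_i}n+1)}.\]
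For $m=1$ this is the formula of \cite{TW1,TW2}. For $n=m=2$ and $\al_1=\al_2=\frac32$ it is the critical behavior $e^{q_1}\sim2t\log t\inv$ of \cite{MTW}. In the most degenerate case, $\al_1=\dots=\al_n=(n+1)/2$, we get for $0\le k\le n$
\[\det(I-K_k)\sim\frac{G(k+1)\,G(n-k+1)}{G(n+1)}\,\Big(\frac tn\Big)^{-\frac{n^2-1}{12}}\Big(2t\log\frac1t\Big)^{k(n-k)}\prod_{|j|<n}G\Big(\frac jn+1\Big)^{n-|j|}.\]

Finally, for Young diagrams $Y,Y'$ define the rational function
\[{\cal E}_{YY'}(z)=\prod_c(z+c)\,\prod_{c'}(z-c')\,\prod_{c,c'}\frac{(z+c-c')^2-1}{(z+c-c')^2},\]
where $c$ and $c'$ run over the contents (column minus row) of the boxes of $Y$ and $Y'$. The self-dual Nekrasov function of pure gauge theory \cite{NO} is
\[{\cal N}(z_1,\dots,z_n;T)=\sum_{Y_1,\dots,Y_n}\frac{T^{|Y_1|+\dots+|Y_n|}}{\prod_{i,j=1}^n{\cal E}_{Y_iY_j}(z_i-z_j)}.\]

\hd{Theorem 3.}{\it In the periodic case, if the zeros of $h$ are simple, then for all $t>0$
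\[\det(I-K_k)=e^{t^2}\sum_xb(x)\Big(\frac tn\Big)^{a(x)-k(k+n+1)}{\cal N}\Big(\frac xn;\Big(\frac tn\Big)^{2n}\Big).\]
The sum is over $x=(\al_1+np_1,\dots,\al_n+np_n)$ with $p_i\in{\bf Z}$ and $\sum p_i=k$. The series converges absolutely as a sum over $x$ and the diagrams together.}\medskip

The case $k=0$ is, in a different normalization, the identity of \cite{BGT2,GGH}.

\sect{3. The factorization and the series}

The line of integration in (\ref{AB}) can be shifted slightly. Hence
\[H_1(z)=\Ga(z-\nu)A(z)\quad\text{and}\quad H_2(z)=\Ga(\nu+1-z)B(z)\]
are analytic and nonzero in a right and a left half-plane which overlap. By dominated convergence $H_1\sim z^w$ and $H_2\sim(-z)^{-w}$ at infinity there. In the common strip Cauchy's formula gives $H_1'/H_1+H_2'/H_2=H'/H$. Letting $z\to i\iy$ we find $H_1H_2=(-1)^wH$, which says that $\pi AB=(-1)^Nh$. This relation continues $A$ and $B$ to entire functions with the stated zeros. Together with (\ref{est}) it shows that
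\[A(z)\sim1/\Ga(z-N),\qquad B(z)\sim1/\Ga(N+1-z)\]
in every right and every left half-plane, respectively.

It follows that $A$ and $B$ have order at most one and that neither is a polynomial times an exponential. So each has infinitely many zeros. When $\si$ increases, $w$ changes by the number of zeros of $h$ passed minus the number of integers passed, and so $N$ increases by the number of zeros passed. This justifies the numbering.

As $s\to\iy$ on or between $C_\pm$ we have $H\to1$, and so $A/B\sim\Ga(N+1-s)/\Ga(s-N)$. Stirling's formula in a strip and the functional equation of $\Ga$ give there
\begin{equation}|\Phi(s)|^{\pm1}\le C\,\big(t^{2\Re\,s}\,|\Im\,s|^{2N+1-2\Re\,s}\big)^{\pm1},\label{Phi}\end{equation}
with the upper sign when $\Re\,s$ is bounded below and the lower sign when it is bounded above. Thus $\Phi^{\pm1}$ decays faster than any exponential on $C_\pm$, and the integrals in (\ref{Z}) do not depend on the choice of contours.

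Suppose $\ell\ge0$, the other case being symmetric. By the Cauchy--Vandermonde identity, $D(u;v)$ is, up to sign, the square of the $r\times r$ determinant with rows
\[\big((u_i-v_1)\inv,\dots,(u_i-v_{r'})\inv,\,1,\,u_i,\dots,u_i^{\ell-1}\big).\]
Hadamard's inequality gives $|D|\le r^r\prod_iC(1+|u_i|)^{2\ell}$. So for bounded $t$ the $(r,r')$ term of (\ref{Z}) has absolute value at most
\begin{equation}\frac{C^r\,r^r}{r!\,r'!}\;t^{2r\si_+-2r'\si_-},\label{bound}\end{equation}
and the series converges. All these estimates are uniform when $\rho$ is replaced by $\rho+\mu\rho_1$ with $\mu$ small. Therefore, for fixed $\si$, the right side of (\ref{main}) is analytic in $\mu$ near 0.

We shall need one evaluation. Take $\rho=0$ and $\si=\frac12$, so that $\Phi=t^{2s}\Ga(1-s)/\Ga(s)$. Close $C_+$ to the right and $C_-$ to the left. The poles $u=p+1$ and $v=-q$, where $p,q\ge0$, contribute the weights $(-1)^pt^{2p+2}/p!^2$ and $(-1)^qt^{2q}/q!^2$. When $r=r'$ we have $D=(-1)^r\det\big(1/(u_i-v_j)\big)^2$.

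Let $f^Y$ be the number of standard tableaux of the diagram $Y$ with Frobenius coordinates $(p_1,\dots,p_r|\,q_1,\dots,q_r)$. The classical formulas \cite{M}
\[\frac{f^Y}{|Y|!}=\det\Big(\frac1{(p_i+q_j+1)\,p_i!\,q_j!}\Big),\qquad\sum_{|Y|=j}(f^Y)^2=j!\]
now give the hard-edge probability of the introduction,
\begin{equation}Z_0\big|_{\rho=0}=\sum_Y(-t^2)^{|Y|}\Big(\frac{f^Y}{|Y|!}\Big)^2=e^{-t^2}.\label{free}\end{equation}

\sect{4. The formula for small measures}

We first show that $\det(I-K_0)$ is the determinant of multiplication by $H$, compressed to a certain subspace. The orthogonal complement of this subspace is the sum of two spaces on which multiplication operators become Wiener--Hopf operators, and so we pass to the complement.

The Mellin transform $\hat f(s)=\int_0^\iy x^{s-1}f(x)\,dx$ identifies $L^2(0,\iy)$ with $L^2$ of the line $\Re\,s=\frac12$. If $F$ is a bounded function on this line we also write $F$ for the operator which multiplies $\hat f$ by $F$.

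The Laplace transform $L$ is bounded on $L^2(0,\iy)$, with $\widehat{Lf}(s)=\Ga(s)\hat f(1-s)$. It is also a unitary map onto the Hardy space $\cal H$ of the right half-plane, whose reproducing kernel is $1/(x+\bar y)$. (See \cite{H} for the facts about $\cal H$.) The function $\theta(x)=e^{-t(x+x\inv)}$ is inner. Let $\Pi$ be the orthogonal projection onto $\{f:Lf\in\theta{\cal H}\}$.

\hd{Lemma 1.}{\it If $F(s)=O(e^{-\delta|s|})$ on the line for some $\delta>0$, then $F\Pi$ and $\Pi F$ are trace class. For every $\rho$,}
\[\det(I-K_0)=\det(I+(H-1)\Pi).\]

\hd{Proof.}The range of $\Pi$ has an orthonormal basis $f_j$ $(j\ge0)$ with
\[Lf_j(x)=\theta(x)\,\frac{\sqrt2}{x+1}\Big(\frac{x-1}{x+1}\Big)^j.\]
For $x\ge1$ we have $\theta(x)|\frac{x-1}{x+1}|^j\le e^{-tx-2j/x}\le e^{-2\sqrt{2tj}}$, and the left side is invariant under $x\to1/x$. So the norm of $Lf_j$ in $L^2(0,\iy)$ is $O(e^{-2\sqrt{2tj}})$. Since $|\Ga(\frac12+iy)|^2=\pi/\cosh\pi y$, H\"older's inequality gives $\|Ff_j\|\le C\|Lf_j\|^{\min(1,2\delta/\pi)}$. Thus $\sum\|Ff_j\|<\iy$ and $F\Pi$ is trace class. Taking adjoints gives the same for $\Pi F$.

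Let $K^\om$ be the operator $K_0$ for a unit mass at $\om$, and let $F_\om(s)=\pi(-\om)^{s-1}/\sin\pi s$. We claim that
\begin{equation}\tr K^{\om_1}\cdots K^{\om_r}=\tr F_{\om_1}\Pi\cdots F_{\om_r}\Pi.\label{traces}\end{equation}
The left side is the integral of a cyclic product of kernels, and is analytic on the connected set $\Omega^r$. The right side is analytic there by the first part of the lemma. So we may assume that each $\om_i=-\mu_i$ is negative.

The kernel of $K^{-\mu}$ is $\theta(x)\theta(\mu x)/(\mu x+y)$. The kernel of $L\Pi L$ is the reproducing kernel $\theta(x)\theta(y)/(x+y)$ of $\theta\cal H$. So if $V_\mu f(x)=f(\mu x)$, then $V_\mu L\Pi L$ has kernel $\theta(\mu x)\theta(y)/(\mu x+y)$, and this has the same cyclic products as the kernel of $K^{-\mu}$. Taking Mellin transforms shows that $LV_\mu L=F_{-\mu}$, and (\ref{traces}) follows.

Integrating (\ref{traces}) gives $\tr K_0^r=\tr((1-H)\Pi)^r$ for all $r$, so the determinants are equal.\hfill$\Box$\medskip

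For the rest of the section we replace $\rho$ by $\lambda\rho$ with $\lambda$ small, and take $\si=\frac12$ and $\si_\pm=\frac12\pm\frac14$. We may assume that $|H-1|<\frac12$ on the closed region $\Sigma$ between $C_-$ and $C_+$. Then $w=N=0$, and
\[g=\log H=g_1+g_2,\qquad g_i=\log H_i.\]
Here $g_1$ is bounded and analytic for $\Re\,s\ge\frac12$ and $g_2$ for $\Re\,s\le\frac12$. Since $g$ is bounded and analytic on $\Sigma$, so are both of them. The function $g$ decays exponentially.

Put $\chi(s)=\Ga(s)/\Ga(1-s)$, and define the unitary involution $S$ by $\widehat{Sf}(s)=\chi(s)\hat f(1-s)$. (Its kernel is $J_0(2\sqrt{xy})$.) Then $LSf(x)=x\inv Lf(x\inv)$. Let $P_1$ be multiplication by the characteristic function of $(0,t)$ and let $P_2=SP_1S$. Thus $P_1f=0$ means $Lf\in e^{-tx}\cal H$, and $P_2f=0$ means $Lf\in e^{-t/x}\cal H$. These two inner functions have no common factor, so
\begin{equation}\operatorname{ran}\Pi=\ker P_1\cap\ker P_2.\label{ran}\end{equation}

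Let $\cal C$ be the projection onto the Hardy space of $\Re\,s>\frac12$. It is $\frac12I$ plus the singular integral with kernel $1/(s-s')$ with respect to $ds'/2\pi i$. We have
\begin{equation}P_1=t^s\,{\cal C}\,t^{-s},\qquad P_2=\chi\,t^{-s}(I-{\cal C})\,t^s\chi\inv.\label{P}\end{equation}

\hd{Lemma 2.}{\it If $F$ is bounded and analytic on $\Sigma$, then $P_1FP_2$ and $P_2FP_1$ have trace norm at most $C\sup_\Sigma|F|$. For $F=H_2/H_1$,}
\[\det(I-P_1FP_2F\inv P_1)=Z_0.\]

\hd{Proof.}Apply $FS$ and $SF$ to a smooth function with compact support in $(0,t)$. Move the Mellin inversion integrals to $C_-$ and (after $u=1-s$) to $C_+$, as (\ref{Phi}) permits. We find that $P_1FSP_1$ and $P_1SFP_1$ have the kernels
\[\frac1{2\pi i}\int_{C_-}(xy)^{-v}F(v)\chi(v)\,dv,\qquad\frac1{2\pi i}\int_{C_+}(xy)^{u-1}F(u)\chi(u)\inv\,du.\]
These are integrals of rank one operators on $L^2(0,t)$ and they converge in trace norm. This gives the first statement.

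If $F=H_2/H_1$ then $F\chi=B/A$. We write the operator as $(P_1FSP_1)(P_1SF\inv P_1)$ and use $\int_0^tx^{u-1-v}dx=t^{u-v}/(u-v)$. By Andr\'eief's identity the $r$th term of the Fredholm series is
\[\frac{(-1)^r}{r!^2}\int_{C_+^r}\int_{C_-^r}\det\Big(\frac{t^{u_i-v_j}}{u_i-v_j}\Big)^2\prod_i\frac{A(u_i)B(v_i)}{B(u_i)A(v_i)}\,\frac{du_i\,dv_i}{(2\pi i)^2},\]
which is the $(r,r)$ term of (\ref{Z}).\hfill$\Box$\medskip

Define $J:\operatorname{ran}P_1\oplus\operatorname{ran}P_2\to L^2(0,\iy)$ by $J(f_1,f_2)=f_1+f_2$. By Lemma 2 and (\ref{free}), $J^*J$ is $I$ plus a trace class operator and
\[\det J^*J=\det(I-P_1P_2P_1)=e^{-t^2}.\]
So $J^*J$ is invertible and $J$ has closed range. By (\ref{ran}) this range is $\ker\Pi$.

For $0\le\tau\le1$ put $E=e^{\tau g}$, $E_i=e^{\tau g_i}$ and $X=J^*E\inv J$. Write $X=X_0+X_1$, where $X_0$ and $X_1$ are the diagonal and off-diagonal parts of this $2\times2$ operator matrix. By Lemma 2, $X_1$ is trace class and is differentiable in trace norm. The real parts of $E^{\pm1}$ have a positive lower bound, so $X$ is invertible, and so is $\Pi E\Pi$ on $\operatorname{ran}\Pi$.

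By (\ref{P}), the operators $E_1^{\pm1}$ leave $\operatorname{ran}P_1$ and $\ker P_2$ invariant, while $E_2^{\pm1}$ leave $\operatorname{ran}P_2$ and $\ker P_1$ invariant. Hence the two entries of $X_0$ have the inverses $E_1P_1E_2$ and $E_2P_2E_1$. We shall compare
\[\Delta_1(\tau)=\det(I+(E-1)\Pi)\quad\text{and}\quad\Delta_2(\tau)=\det(I+X_0\inv X_1).\]
The off-diagonal entries of $X_0\inv X_1$ are $E_1P_1E_1\inv P_2$ and $E_2P_2E_2\inv P_1$. Their product is similar, by means of $E_1$, to $P_1(E_2/E_1)P_2(E_1/E_2)P_1$. So the lemmas give
\begin{equation}\frac{\Delta_1(0)}{\Delta_2(0)}=e^{t^2},\qquad\frac{\Delta_1(1)}{\Delta_2(1)}=\frac{\det(I-K_0)}{Z_0}.\label{ends}\end{equation}

The operator $R=E\inv-E\inv JX\inv J^*E\inv$ satisfies $J^*R=0$, $RJ=0$ and $\Pi ER=\Pi$. It is therefore the inverse of $\Pi E\Pi$ on $\operatorname{ran}\Pi$, extended by zero. So
\[(\log\Delta_1)'=\tr REg=\tr\,(I-E\inv JX\inv J^*)\,g.\]
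Next, $X_0\inv X_1X\inv=X_0\inv-X\inv$, and $X_0\inv X_1'$ has trace zero because it is off-diagonal. Thus
\[(\log\Delta_2)'=\tr X\inv X_1'-\tr X_0\inv X_1X\inv X_0'=\tr\,(X\inv-X_0\inv)X'.\]
Since $X'=-J^*gE\inv J$, this equals $-\tr E\inv J(X\inv-X_0\inv)J^*g$. On subtraction $X\inv$ disappears:
\[\Big(\log\frac{\Delta_1}{\Delta_2}\Big)'=\tr\,(I-E\inv JX_0\inv J^*)\,g=\tr\,(I-E_2\inv P_1E_2-E_1\inv P_2E_1)\,g.\]

The last operator is trace class, being a difference of two such operators. Put $\varphi_1=t^se^{-\tau g_2}$ and $\varphi_2=\chi t^{-s}e^{-\tau g_1}$. By (\ref{P}) the operator has the continuous kernel
\[\frac{\varphi_2(s)/\varphi_2(s')-\varphi_1(s)/\varphi_1(s')}{s-s'}\,g(s').\]
Its trace is the integral over the diagonal, namely
\[\frac1{2\pi i}\int_{\frac12-i\iy}^{\frac12+i\iy}g\,\big[\chi'/\chi-2\log t-\tau(g_1'-g_2')\big]\,ds.\]
Because $\int gg'\,ds=0$ we may replace $g_1'-g_2'$ by $2g_1'$. Integrating over $0\le\tau\le1$ and then by parts in $s$, we obtain
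\[\av{g_1-\log\chi+2s\log t}=\log\beta+\gamma\log t.\]
With (\ref{ends}) this proves (\ref{main}) for $k=0$, $\si=\frac12$ and small $\lambda$.

\sect{5. The general case}

The essential point is that the line can be moved.

\hd{Lemma 3.}{\it The product $\beta\,t^\gamma Z_{k-N}$ is the same for all admissible $\si$.}

\hd{Proof.}Let $\si<\wt\si$ be admissible, and mark with a tilde everything belonging to $\wt\si$. Adding to $\rho$ a mass $\mu$ at $-1$ changes $h$ to $h-\pi\mu$. For small $\mu\ne0$ the zeros between the two lines are simple, and are locally nonconstant analytic functions of $\mu$. No two of them differ by an imaginary constant, for then $h$ would have an imaginary period, contrary to (\ref{est}). So there are arbitrarily small $\mu$ for which their real parts are distinct and are not integers.

By continuity it is therefore enough to treat two cases: the lines are separated by one integer and no zero, or by one simple zero and no integer.

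In the first case $\av f^\sim=\av f-f(\nu+1)$ for $f$ analytic and of polynomial growth between the lines. Since $\wt\nu=\nu+1$, the definitions show that $N$, $A$, $B$ and $\gamma$ are unchanged. Using $\Ga(\nu+2-s)=(\nu+1-s)\Ga(\nu+1-s)$ and then (\ref{AB}), we also get
\[\wt\beta=\beta\,e^{\av{\log(\nu+1-s)}}/A(\nu+1)=\beta.\]

In the second case, with the zero at $\al$, we have $\av f^\sim=\av f+f(\al)$. Hence
\[\wt N=N+1,\qquad\wt\gamma=\gamma+2\al,\qquad\wt A=(s-\al)A,\qquad\wt B=B/(\al-s),\]
and by the second formula of (\ref{AB})
\[\wt\beta=\beta\,A(\al)\,\Ga(\nu+1-\al)\,e^{\av{\log(s-\al)}^\sim}=\beta\,A(\al)/\wt B(\al).\]
So if we put $c=-\res_\al\Phi$, then
\[\wt\beta\,t^{\wt\gamma}=c\,\beta\,t^\gamma,\qquad\wt\Phi=(s-\al)(\al-s)\,\Phi,\qquad\res_\al(1/\wt\Phi)=c\inv.\]

Let $Z^\circ_\ell$ and $\wt Z^\circ_\ell$ be the series (\ref{Z}) formed with $\Phi$ and $\wt\Phi$ respectively, but in both cases with the contours $\wt C_+$ and $C_-$. In $Z_\ell$ move the $u$-contours to $\wt C_+$. Because of the numerator of $D$, a residue at $\al$ can be taken in at most one variable. It contributes the factor $c$, and in the remaining variables it changes $\Phi$ to $\wt\Phi$. In the same way move the $v$-contours in $\wt Z_{\ell-1}$ to $C_-$. We find
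\[Z_\ell=Z^\circ_\ell+c\,\wt Z^\circ_{\ell-1},\qquad\wt Z_{\ell-1}=\wt Z^\circ_{\ell-1}+c\inv Z^\circ_\ell.\]
Thus $Z_\ell=c\,\wt Z_{\ell-1}$, and the lemma follows.\hfill$\Box$\medskip

We can now complete the proof of Theorem 1. For each complex $\lambda$ some $\si$ is admissible for $\lambda\rho$. By Lemma 3 and Section 3, the right side of (\ref{main}) is then a well-defined entire function of $\lambda$. The left side is also entire. For $k=0$ they agree near $\lambda=0$, and so everywhere.

For general $k$ we apply the case $k=0$ to the measure $\om^kd\rho(\om)$ and the line $\Re\,s=\si-k$. This replaces $H(s),A(s),B(s)$ by $H(s+k),A(s+k),B(s+k)$, and $N$ by $N-k$. It leaves $\beta$ alone, replaces $\gamma$ by $\gamma-2kN+k^2-k$, and multiplies $Z_{k-N}$ by $t^{-2k(k-N)}$. The total exponent of $t$ is $\gamma-k(k+1)$, as required.

\sect{6. Derivation of the asymptotics}

Let $k=N+\ell$ with $0\le\ell\le m$. By (\ref{bound}) the terms of $Z_\ell$ with $r'\ge1$ have sum $O(t^{2\ell\si_++2(\si_+-\si_-)})$. This is $O(t^{2\ell\xi+\delta})$ if $\si_+$ is close enough to $\xi$.

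In the term with $r'=0$, replace $C_+$ by small clockwise circles about $s_1,\dots,s_d$ together with a contour of the same shape as $C_+$ lying in $\Re\,s>\xi$. If the circles are small enough, every integral with a variable on this last contour is also $O(t^{2\ell\xi+\delta})$, for some $\delta>0$. What remains is the sum over $\ell_1+\dots+\ell_d=\ell$ of
\begin{equation}t^{2\sum\ell_is_i}\,Q_{\ell_1,\dots,\ell_d}(\La)=\frac1{\ell_1!\cdots\ell_d!}\oint\cdots\oint\prod_{i\ne j}(u_i-u_j)\prod_{i=1}^\ell\frac{\Phi(u_i)\,du_i}{2\pi i},\label{Q}\end{equation}
where $\ell_i$ of the variables go clockwise around $s_i$.

Taking residues shows that $Q$ is a polynomial. It vanishes if some $\ell_i>m_i$, for then the Vandermonde factor in those variables has degree $\ell_i(\ell_i-1)>\ell_i(m_i-1)$. Otherwise substitute $u=s_i-z/\La$ in the variables near $s_i$ and let $\La\to\iy$. We obtain
\[Q(\La)=\La^{\sum\ell_i(m_i-\ell_i)}\Big(\prod_{i\ne j}(s_i-s_j)^{\ell_i\ell_j}\prod_i\kappa_i^{\ell_i}\,{\cal I}(\ell_i,m_i)+O(\La\inv)\Big),\]
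where, with counterclockwise circles about 0,
\[{\cal I}(\ell,m)=\frac1{\ell!}\oint\cdots\oint\prod_{i\ne j}(z_i-z_j)\prod_{i=1}^\ell\frac{e^{z_i}\,dz_i}{2\pi i\,z_i^m}=\det\Big(\frac1{(m-\ell-i+j)!}\Big)_{i,j=1}^\ell.\]
The second equality is Andr\'eief's identity followed by a reversal of the columns. The determinant is the reciprocal of the product of the hook lengths of the $\ell\times(m-\ell)$ rectangle \cite{M}, which is $G(\ell+1)G(m-\ell+1)/G(m+1)$. This gives (\ref{lead}). The factor $e^{t^2}$ is absorbed in the error term if $\delta<2$, and Theorem 2 is proved.

The case $\ell=0$ gives the sufficiency in the Corollary. For the necessity let $0<\ell<m$. The bracket in (\ref{asy}) is $t^{2\ell\xi}(f(\La)+o(1))$, where $f$ is a sum of polynomials times exponentials $e^{-i\La\sum\ell_i\Im\,s_i}$. If $d=1$ there is one polynomial, and it has positive degree. If $d>1$ the largest and smallest values of $\sum\ell_i\Im\,s_i$ are different. Each is attained by only one choice of the $\ell_i$, so neither term can cancel. In both cases $f$ is not a constant times an exponential.

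Let $j$ be the highest degree occurring in $f$. Then $\La^{-j}f$ is a nonzero almost periodic function plus $o(1)$. A relation $f+o(1)\sim b\,e^{\zeta\La}$ would therefore force $j=0$ and $\Re\,\zeta=0$. But then $fe^{-\zeta\La}$ would be almost periodic and have a limit, so it would be constant. This is a contradiction.

\sect{7. The periodic case}

Now $H$ has period $n$. Integrating around the strip $\si<\Re\,s<\si+n$ shows that $h$ has $n$ zeros there, namely $x_i=\al_{N+i}$. Let $y_i=\nu+i$ be the integers in the strip. For $F$ analytic and of polynomial growth in the closed strip, the same integration gives
\[\av{F(s+n)-F(s)}=\sum_i\big(F(x_i)-F(y_i)\big).\]
The choice $F=s$ gives (\ref{sum}), and $F=s^2$ gives $\gamma=a(x)-nN$. The choices $F=-\log\Ga(\frac{z-s}n+1)$ and $F=\log\Ga(\frac{s-z}n)$, with the Gauss multiplication formula, give
\[A(z)=\frac{(2\pi)^{\frac{n-1}2}\,n^{N+\frac12-z}}{\prod\Ga(\frac{z-x_i}n+1)},\qquad B(z)=\frac{(2\pi)^{\frac{n-1}2}\,n^{z-N-\frac12}}{\prod\Ga(\frac{x_i-z}n)}.\]
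This proves the formula for $\Phi$ in (\ref{per}). It also shows that
\[A(s)\,\Ga(\nu+1-s)=n^{N+\nu+1-2s}\prod_i\frac{\Ga(\frac{y_i-s}n)}{\Ga(\frac{s-x_i}n+1)}.\]
The power of $n$ contributes $n^{N(N+1)-\gamma}$ to $\beta$. The logarithm of the product is $F(s+n)-F(s)$ with
\[F(s)=-\sum_i\Big[\log G\Big(\frac{y_i-s}n+1\Big)+\log G\Big(\frac{s-x_i}n+1\Big)\Big].\]
In $\sum_j(F(x_j)-F(y_j))$ the terms involving both $x$ and $y$ cancel, and what is left is $\log b(x)$. This completes the proof of (\ref{per}).

For Theorem 3 put $T=(t/n)^{2n}$. By (\ref{per}),
\begin{equation}\frac{\Phi(s)}{\Phi(s-n)}=T\prod_j\Big(\frac{s-x_j}n\cdot\frac{x_j-s}n\Big)\inv.\label{rec}\end{equation}
Hence we may close $C_+$ to the right and $C_-$ to the left. The residues decrease faster than any exponential, and the Hadamard bound of Section 3 shows that the resulting multiple series converges absolutely.

Its terms are indexed by a finite set $U$ of zeros of $B$ and a finite set $V$ of zeros of $A$. Equivalently, they are indexed by the set ${\cal M}=({\cal M}_0\setminus V)\cup U$, where ${\cal M}_0$ is the set of zeros of $A$. Thus
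\begin{equation}\det(I-K_k)=t^{-k(k+1)}e^{t^2}\sum_{|U|-|V|=k-N}W({\cal M}),\label{Wsum}\end{equation}
where $W({\cal M}_0)=\beta t^\gamma$ and
\begin{equation}\frac{W({\cal M})}{W({\cal M}_0)}=D(U;V)\prod_{u\in U}(-\res_u\Phi)\prod_{v\in V}\res_v(1/\Phi).\label{W}\end{equation}
Put
\[\Phi_{\cal M}(s)=\Phi(s)\,\frac{\prod_{u\in U}(s-u)(u-s)}{\prod_{v\in V}(s-v)(v-s)}.\]
For any zero $\al\notin\cal M$ of $h$, whether or not it is in $V$, formula (\ref{W}) gives
\begin{equation}W({\cal M}\cup\{\al\})=-W({\cal M})\res_\al\Phi_{\cal M},\qquad\Phi_{{\cal M}\cup\{\al\}}=(s-\al)(\al-s)\,\Phi_{\cal M}.\label{rule}\end{equation}
These rules determine all ratios of the $W$, and they do not single out ${\cal M}_0$. So (\ref{W}) remains true when ${\cal M}_0$ is replaced by any other of the sets, with $\Phi$, $U$ and $V$ changed accordingly.

From now on let $x$ be any point of $(\al_1,\dots,\al_n)+n{\bf Z}^n$, define $N$ by (\ref{sum}), and let ${\cal M}_x=\{x_i-np:1\le i\le n,\ p\ge1\}$. We claim that $W({\cal M}_x)$ and $\Phi_{{\cal M}_x}$ are the right sides of the two formulas (\ref{per}). This is true when ${\cal M}_x={\cal M}_0$. Changing $x_i$ to $x_i+n$ adds the point $x_i$ to ${\cal M}_x$. It multiplies the second expression in (\ref{per}) by $(s-x_i)(x_i-s)$, and the first by
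\[n^{2N+2}\Big(\frac tn\Big)^{2x_i}\prod_{j\ne i}\frac{\Ga(\frac{x_j-x_i}n)}{\Ga(\frac{x_i-x_j}n+1)},\]
which is minus the residue of the second at $x_i$. This agrees with (\ref{rule}) and proves the claim.

Each $\cal M$ in (\ref{Wsum}) can be written in exactly one way as
\[{\cal M}=\{x_i+n(Y_{i,p}-p):1\le i\le n,\ p\ge1\},\]
where $x$ is as in Theorem 3 and $Y_{i,p}$ is the length of the $p$th row of a diagram $Y_i$. With $z=x/n$, it remains to show that
\begin{equation}\frac{W({\cal M})}{W({\cal M}_x)}=\frac{T^{\sum|Y_i|}}{\prod_{i,j}{\cal E}_{Y_iY_j}(z_i-z_j)}.\label{nek}\end{equation}

We use (\ref{W}) based at ${\cal M}_x$. A diagonal hook of $Y_i$ has contents $v+1,\dots,u$ for some integers $u\ge0>v$. It contributes the point $n(z_i+u)$ to $U$ and the point $n(z_i+v)$ to $V$. By (\ref{rec}) the product of their two residue factors in (\ref{W}) is
\[n^2\prod_{c=v+1}^u\frac T{\prod_j(z_i-z_j+c)(z_j-z_i-c)},\]
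where the two factors with $j=i$, $c=0$ are omitted. The factors $n^2$ are cancelled when we pass from $D(U;V)$ to $D(U/n;V/n)$.

For any two hooks, telescoping gives
\[\prod_{c=v+1}^u\ \prod_{c'=v'+1}^{u'}\frac{(\zeta+c-c')^2}{(\zeta+c-c')^2-1}=\frac{(\zeta+u-u')(\zeta+v-v')}{(\zeta+u-v')(\zeta+v-u')}.\]
Multiply this over all ordered pairs consisting of a hook of some $Y_i$ and a hook of some $Y_j$, with $\zeta\to z_i-z_j$. The result is $D(U/n;V/n)$, apart from a factor $\zeta^2$ for each hook paired with itself. In $1/{\cal E}_{Y_iY_i}(\zeta)$ this factor cancels the two that were omitted above. This proves (\ref{nek}). Substituting it and (\ref{per}), with $N=k$, into (\ref{Wsum}) gives Theorem 3.

\end{document}
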